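# A short proof that almost every contracted rotation is asymptotically periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaivão and Pires proved that if $A$ is an invertible linear contraction of $\mathbb R^d$ in the maximum norm, then the map $x\mapsto Ax+b \pmod{\mathbb Z^d}$ of $[0,1)^d$ is asymptotically periodic for almost every $b$. We give a short, elementary and self-contained proof. It rests on one count of the itineraries of all points and all parameters together. The same proof applies to every matrix of spectral radius less than one, invertible or not. It also shows that the exceptional parameters have upper box dimension at most $d-1$, which is sharp.

## 1. Introduction

Let $Q=[0,1)^d$, and let $\|\cdot\|$ denote the maximum norm and its operator norm. For a real $d\times d$ matrix $A$ and $b\in\mathbb R^d$, define
$$f_b:Q\to Q,\qquad f_b(x)=Ax+b-\lfloor Ax+b\rfloor ,$$
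where the integer part is taken coordinatewise. Let $\omega(f_b,x)$ be the set of limit points of the sequence $(f_b^n(x))_{n\ge0}$. The map is *asymptotically periodic* if $\bigcup_{x\in Q}\omega(f_b,x)$ is a finite union of periodic orbits of $f_b$.

**Theorem 1.** *Let $\|A\|<1$. For Lebesgue almost every $b\in\mathbb R^d$, the map $f_b$ has finitely many periodic orbits, and $\omega(f_b,x)$ is one of them for every $x\in Q$. In particular, $f_b$ is asymptotically periodic.*

### Previous results

For $d=1$ and $0<A<1$, the theorem is due to Bugeaud and Conze [1, 2], who posed the higher-dimensional problem [1, p. 218]. In that case Laurent and Nogueira [12] showed that the exceptional set has Hausdorff dimension zero. Gaivão [6] extended this to piecewise affine interval contractions of constant slope. Generic periodicity for other families of multidimensional piecewise contractions was proved in [3, 9, 10].

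For general $d$ and invertible $A$, Theorem 1 is the main theorem of Gaivão and Pires [8]. Theirs is the only earlier proof I know. It describes the continuity domains of $f_b$, changes variables and parameters, and extends the map to a larger cube. It then uses two results from their 26-page paper [9], both valid for almost every parameter:

- asymptotic periodicity on the set of orbits that never meet a discontinuity [9, Theorem 2.12];
- a uniform bound on the number of iterated preimages of discontinuity hyperplanes through one point [9, Lemma 5.8].

Finally, an eigenvalue argument, which uses the invertibility of $A$, handles the orbits that do meet a discontinuity.

### What is new

The main contribution is the proof in Section 2, which quotes no result from dynamics. We treat the parameter as part of the state and count itineraries in $\mathbb R^{2d}$. The hyperplanes that decide the first $m$ steps of an itinerary may be exponentially many, but they fall into only $md$ parallel families. A small enough set is cut by at most one hyperplane from each family, so it has only polynomially many itineraries of length $m$.

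This simplifies the problem in three ways.

1. The count needs no general position, so no generic multiplicity bound is required.
2. It covers all parameters in a cube at once, so we need not study how continuity domains move with the parameter.
3. It includes the points on the discontinuities, so their orbits need no separate argument.

The proof also gives a stronger result, which to my knowledge is new for $d\ge2$.

**Theorem 2.** *Let $A$ be any real $d\times d$ matrix of spectral radius less than $1$. Let $E\subset\mathbb R^d$ be the set of $b$ for which the conclusion of Theorem 1 fails. Then $E$ has measure zero, and:*

*(a) $E\cap Q$ has upper box dimension at most $d-1$. Equality holds for $A=\lambda I$ with $0<\lambda<1$.*

*(b) There is a set $K\subset\mathbb R$ of Hausdorff dimension zero such that, for every $b\in E$, some coordinate of $(I-A)^{-1}b$ lies in $K$.*

### Sources of the ideas

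The translation by $(I-A)^{-1}b$ is used in [8], and for $d=1$ in [13]. Playing subexponential growth of itineraries against exponential contraction is the strategy of [6, 7, 9]. The passage from a local count to a growth rate in Step 1 follows Buzzi's multiplicity argument [4]. Buzzi also showed that expanding affine maps modulo one have zero multiplicity entropy; see [11] for extensions. Step 3 is a form of the known principle that an attractor avoiding the discontinuities is periodic [3, 5]. The lemma below is a weak form of Schläfli's classical bound for hyperplane arrangements. Everything we use is proved here.

## 2. Proof of Theorem 1

**Lemma.** *Let $g_1,\dots,g_h$ be affine functions on a real affine space of dimension $D$. Classify the points according to which of the inequalities $g_i\ge0$ they satisfy. There are at most $(h+1)^D$ nonempty classes.*

*Proof.* We induct on $h$, the cases $h=0$ and $D=0$ being trivial. The first $h-1$ inequalities give at most $h^D$ classes, all convex. If $g_h$ is constant, it splits none of them. Otherwise, every class that it splits in two meets the hyperplane $\{g_h=0\}$. By induction inside that hyperplane, at most $h^{D-1}$ classes do so. Finally, $h^D+h^{D-1}\le(h+1)^D$. ∎

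### Notation

Fix $\lambda\in(0,1)$ with $\|A\|\le\lambda$. Since $I-A$ is invertible, we can write $b=(I-A)c$. It suffices to prove the theorem for almost every $c$ in an arbitrary fixed translate $C$ of $[0,1]^d$.

A *state* is a pair $(y,c)$ with $c\in C$ and $y+c\in Q$. The distance between two states is $\max(\|y-y'\|,\|c-c'\|)$. The states form a bounded subset of $\mathbb R^{2d}$; fix $R>0$ such that $\|y\|\le R$ for all of them. For a state $(y,c)$ and $n\ge0$, put
$$x_n=f_b^n(y+c),\qquad y_n=x_n-c,\qquad k_n=\lfloor Ax_n+b\rfloor\in\mathbb Z^d .$$
We call $k_0,k_1,\dots$ the *digits* of the state. Note that $(y_t,c)$ is again a state, with digits $k_t,k_{t+1},\dots$.

Since $Ax_n+b=Ay_n+c$, we have
$$y_{n+1}=Ay_n-k_n. \tag{1}$$
Iterating (1), we find that $k_n$ and $x_{n+1}$ are the integer and fractional parts of
$$Ax_n+b=c+A^{n+1}y-s(k_0\dots k_{n-1}),\qquad\text{where}\quad s(k_0\dots k_{n-1})=\sum_{i=0}^{n-1}A^{n-i}k_i. \tag{2}$$

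Let $W_n$ be the set of words $k_0\dots k_{n-1}$ produced by all states, and let $N_n=\#W_n$. The digits are uniformly bounded, so $N_n$ is finite.

### Step 1. There are few words: $N_n^{1/n}\to1$

Fix $m\ge1$. Consider the $md$ linear forms
$$\ell_{n,j}(y,c)=(c+A^{n+1}y)_j\qquad(0\le n<m,\ 1\le j\le d)$$
and the set of thresholds
$$T=\{s(w)_j+a:\ w\in W_0\cup\dots\cup W_{m-1},\ 1\le j\le d,\ a\in\mathbb Z\}.$$
By (2), for $n<m$ and every integer $a$,
$$(k_n)_j\ge a\iff \ell_{n,j}(y,c)\ge s(k_0\dots k_{n-1})_j+a .$$
So, by induction on $n$, the first $m$ digits of a state are determined by which of the inequalities $\ell_{n,j}\ge\tau$, with $\tau\in T$, it satisfies.

The set $T$ is a finite union of translates of $\mathbb Z$. Hence there is $\delta>0$ such that distinct points of $T$ are more than $2\delta$ apart. Call a set of states *small* if its diameter is at most $\delta$.

On a small set $S$, each form $\ell_{n,j}$ varies by at most $2\delta$. So for each pair $(n,j)$, at most one inequality $\ell_{n,j}\ge\tau$ takes both truth values on $S$. Thus at most $md$ inequalities matter on $S$. By the Lemma, $S$ produces at most
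$$P=(md+1)^{2d}$$
words of length $m$.

Split $S$ into at most $P$ parts according to these words. By (1), on each part the map $(y,c)\mapsto(y_m,c)$ has the form $(y,c)\mapsto(A^my-\mathrm{const},\,c)$. So the image of each part is again small. By induction on $q$, every small set produces at most $P^q$ words of length $qm$.

The set of all states is the union of finitely many small sets, say $M$ of them, where $M$ does not depend on $n$. Therefore $N_n\le MP^{\lceil n/m\rceil}$ for all $n$, and
$$\limsup_{n\to\infty}N_n^{1/n}\le(md+1)^{2d/m}.$$
Letting $m\to\infty$ proves the claim.

### Step 2. Discard a null set of parameters

Put $\varepsilon_n=R\lambda^n$. Let $B_n$ be the set of $c\in C$ such that
$$\operatorname{dist}\big(c_j-s(w)_j,\ \mathbb Z\big)\le2\varepsilon_n\qquad\text{for some } w\in W_n\text{ and some } j .$$
Each pair $(w,j)$ contributes measure at most $4\varepsilon_n$. By Step 1,
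$$\operatorname{Leb}(B_n)\le4dR\,N_n\lambda^n\longrightarrow0 .$$
Hence $B=\bigcap_{n\ge1}B_n$ has measure zero.

### Step 3. The conclusion holds for every $c\in C\setminus B$

Fix $n\ge1$ with $c\notin B_n$, and let $x_0\in Q$ be arbitrary. In (2), every coordinate of $c-s(k_0\dots k_{n-1})$ is more than $2\varepsilon_n$ away from $\mathbb Z$, while $\|A^{n+1}y\|\le\varepsilon_n$. So the term $A^{n+1}y$ does not affect the integer part, and the fractional part lies in $[\varepsilon_n,1-\varepsilon_n]^d$. Applying this to each state $(y_t,c)$ gives
$$k_{t+n}=\big\lfloor c-s(k_t\dots k_{t+n-1})\big\rfloor,\qquad x_{t+n+1}\in[\varepsilon_n,1-\varepsilon_n]^d\qquad(t\ge0). \tag{3}$$

Thus any $n$ consecutive digits determine the next one, by a rule that does not depend on $x_0$ or $t$. It follows that the orbits of $f_b$ have at most $N_n$ different digit sequences. By the pigeonhole principle, each of these is eventually periodic.

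Let $p$ be an eventual period of the digits of $x_0$. By (1),
$$x_{t+p+1}-x_{t+1}=A(x_{t+p}-x_t)\qquad\text{for all large }t.$$
So $\|x_{t+p}-x_t\|=O(\lambda^t)$. Hence the limits $z_i=\lim_{q\to\infty}x_{i+qp}$ exist, and $z_{i+p}=z_i$. By (3), they lie in $Q$. Passing to the limit in $Ax_t+b-x_{t+1}\in\mathbb Z^d$ gives $Az_i+b-z_{i+1}\in\mathbb Z^d$. Therefore $f_b(z_i)=z_{i+1}$, and
$$\omega(f_b,x_0)=\{z_0,\dots,z_{p-1}\}$$
is a periodic orbit of $f_b$.

Finally, two orbits with the same digits satisfy $x_t-x_t'=A^t(x_0-x_0')\to0$, so they have the same limit set. There are therefore at most $N_n$ limit sets. Every periodic orbit is the limit set of its own points, so there are at most $N_n$ periodic orbits. This proves Theorem 1. ∎

By (3), the orbits eventually stay in a compact subset of the open cube. So it makes no difference whether their limit sets are taken in $Q$, in $\mathbb R^d$ or in the torus.

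## 3. Proof of Theorem 2

Section 2 used only two properties of the norm: it dominates the absolute value of each coordinate, and $A$ contracts it by a factor $\lambda<1$. Choose $\lambda$ strictly between the spectral radius of $A$ and $1$. Then
$$\|v\|_*=\sup_{n\ge0}\lambda^{-n}\|A^nv\|$$
is finite and defines a norm with both properties. So Section 2 applies verbatim with this norm. In particular $E$ has measure zero, and for each cube $C$ we have $C\cap(I-A)^{-1}E\subset B$.

**(a)** For large $n$, the set $B_n$ is a union of at most $2dN_n$ slabs in $C$, each parallel to a face and of width at most $4\varepsilon_n$. So $B$ can be covered by $O(N_n\varepsilon_n^{1-d})$ cubes of side $\varepsilon_n$. By Step 1, $N_n=\varepsilon_n^{-o(1)}$. Since $\varepsilon_{n+1}/\varepsilon_n=\lambda$ is constant, $B$ has upper box dimension at most $d-1$. Finitely many cubes $C$ cover $(I-A)^{-1}Q$, and linear isomorphisms preserve box dimension. This gives the upper bound.

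For sharpness, take $A=\lambda I$ and any $b\in Q$ with $b_1=1-\lambda$. The first coordinate of an orbit evolves by $u\mapsto\lambda u+1-\lambda$, which maps $[0,1)$ into itself. So this coordinate increases strictly to $1$, and $f_b$ has no periodic orbit. Hence $E$ contains the $(d-1)$-dimensional set $\{b\in Q:b_1=1-\lambda\}$. The value $d-1$ for the Hausdorff dimension in the positive diagonal case was already noted in [8].

**(b)** Fix $C$. Let $K_n\subset\mathbb R$ be the closed $2\varepsilon_n$-neighbourhood of
$$\{s(w)_j:\ w\in W_n,\ 1\le j\le d\}+\mathbb Z,$$
and let $K_C$ be the set of numbers lying in infinitely many $K_n$. If $c\in B$, then every $K_n$ contains a coordinate of $c$, so some coordinate of $c$ lies in $K_C$.

Modulo $1$, the set $K_n$ is covered by $dN_n$ intervals of length $4\varepsilon_n$. By Step 1, $\sum_nN_n\varepsilon_n^{\alpha}<\infty$ for every $\alpha>0$. Hence $K_C$ has Hausdorff dimension zero. Take $K$ to be the union of the sets $K_C$ over the countably many cubes $C$ with integer vertices. ∎

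## References

[1] Y. Bugeaud and J.-P. Conze, *Calcul de la dynamique de transformations linéaires contractantes mod 1 et arbre de Farey*, Acta Arith. 88 (1999), 201–218.

[2] Y. Bugeaud and J.-P. Conze, *Dynamics of some contracting linear functions modulo 1*, in: Noise, Oscillators and Algebraic Randomness, Lecture Notes in Phys. 550, Springer, 2000, 379–387.

[3] H. Bruin and J. H. B. Deane, *Piecewise contractions are asymptotically periodic*, Proc. Amer. Math. Soc. 137 (2009), 1389–1395.

[4] J. Buzzi, *Intrinsic ergodicity of affine maps in $[0,1]^d$*, Monatsh. Math. 124 (1997), 97–118.

[5] E. Catsigeras, P. Guiraud, A. Meyroneinc and E. Ugalde, *On the asymptotic properties of piecewise contracting maps*, Dyn. Syst. 31 (2016), 107–135.

[6] J. P. Gaivão, *Hausdorff dimension of the exceptional set of interval piecewise affine contractions*, arXiv:2211.14140.

[7] J. P. Gaivão and A. Nogueira, *Dynamics of piecewise increasing contractions*, arXiv:2007.08014.

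[8] J. P. Gaivão and B. Pires, *Multidimensional contracted rotations*, arXiv:2509.17639.

[9] J. P. Gaivão and B. Pires, *Multi-dimensional piecewise contractions are asymptotically periodic*, Ergodic Theory Dynam. Systems 46 (2026), 983–1008; arXiv:2405.08444.

[10] S. Jain and C. Liverani, *Piecewise contractions*, Ergodic Theory Dynam. Systems 45 (2025), 1503–1540.

[11] B. Kruglikov and M. Rypdal, *Entropy via multiplicity*, arXiv:math/0505019.

[12] M. Laurent and A. Nogueira, *Rotation number of contracted rotations*, J. Mod. Dyn. 12 (2018), 175–191.

[13] A. Nogueira, B. Pires and R. A. Rosales, *Topological dynamics of piecewise $\lambda$-affine maps*, Ergodic Theory Dynam. Systems 38 (2018), 1876–1893.
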